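\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Geproci sets over finite fields and divisible codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite subset of $\PP^n$ is geproci if a general projection maps it to a complete intersection in $\PP^{n-1}$. For all $n\ge 3$ and all $q$, we give a combinatorial characterization of the geproci subsets of $\PP^n(\FF_q)$ having at least $q^{n-1}$ points. In $\PP^3$, those with more than $q^2$ points are the sets of $m(q+1)$ points meeting each rational plane in $m$ or $m+q$ points. For $n\ge4$ they are the sets of exactly $q^{n-1}$ points whose linear code is $q^{n-2}$-divisible. For rational sets of any size, we show that the Hilbert function of a general projection is determined by the cardinality and the hyperplane intersection numbers modulo $q^{n-2}$. Among the geproci sets obtained are Hermitian surfaces, maximum scattered linear sets, all additive subgroups of index $q$ in $\FF_q^n$, and arbitrarily large sets in $\PP^3$ with no five collinear points.
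\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{General Context}
Let $K$ be an algebraically closed field of characteristic $p>0$, let $q$ be a power of $p$, and let $n\geq 3$. Points and subspaces of $\PP^n=\PP^n_K$ defined over $\FF_q$ are called \emph{rational}.

A finite set $Z\subset\PP^n$ is \emph{geproci of type} $(d_1,\dots,d_{n-1})$ if projection from a general point of $\PP^n_K$ takes it to a reduced complete intersection of these degrees. We do not order the degrees unless we say so, and we allow $Z$ to be degenerate. The main problem of the subject is to recognize the sets with this property. Our purpose is to show that, for large sets of rational points, it is equivalent to a basic property from coding theory.

For $Z\subseteq\PP^n(\FF_q)$ and a rational hyperplane $H$, put $w_Z(H)=|Z\setminus H|$. These numbers are the weights of the linear code whose generator matrix has the points of $Z$ as columns. Following Ward \cite{Ward}, we call $Z$ \emph{$\Delta$-divisible} if $\Delta$ divides all of them.

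\subsection{History}
The problem was posed by Polizzi in 2011. Panov noticed that \emph{grids} are geproci: these are the sets of $ab$ points in which $a$ skew lines meet $b$ skew lines. The first other nondegenerate examples came from the root systems $D_4$ and $F_4$ \cite{CM}. The theory over the complex numbers was built up in \cite{Conf}. Most examples there are \emph{half grids}, for which one of the two plane curves can be taken to be the image of a union of skew lines. These were characterized in \cite{Skew}.

In positive characteristic, Kettinger \cite{Kett} proved that $\PP^3(\FF_q)$ is geproci, as is what remains after deleting pairwise skew rational lines. The first nondegenerate examples with $n\ge4$ were found recently in \cite{Conc}. They lie on concurrent lines and are built one dimension at a time. For odd $p$ the basic family has type $(3,p,p^2,\dots,p^{n-2})$. See \cite{Fav} for a current survey.

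\subsection{Questions and Results}
Three of the problems in \cite{Conf} are to classify geproci sets in $\PP^3$, to understand them in higher dimension, and to decide whether, in analogy with Terao's conjecture, the property depends only on the matroid of the set. We address all three for subsets of $\PP^n(\FF_q)$ which are at least as large as an affine hyperplane. No assumption is made on the position of the points.

\begin{theorem}[Large geproci sets]\label{main}
Let $Z\subseteq\PP^n(\FF_q)$ with $|Z|\ge q^{n-1}$.
\begin{enumerate}
\item[(a)] If $n=3$ and $|Z|>q^2$, the following are equivalent:
\begin{enumerate}
\item[(i)] $Z$ is geproci;
\item[(ii)] $Z$ is $q$-divisible and $|Z|=m(q+1)$ for an integer $m$;
\item[(iii)] $|Z|=m(q+1)$ for an integer $m$, and each rational plane contains $m$ or $m+q$ points of $Z$.
\end{enumerate}
The type is then $(m,q+1)$.
\item[(b)] If $n=3$ and $|Z|=q^2$, then $Z$ is geproci if and only if some rational plane misses $Z$ and $|Z\cap H|\equiv 0$ or $-1\pmod q$ for every rational plane $H$. The type is then $(q,q)$.
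\item[(c)] If $n\ge4$, then $Z$ is geproci if and only if $|Z|=q^{n-1}$ and $Z$ is $q^{n-2}$-divisible. The type is then $(q,\dots,q)$.
\end{enumerate}
\end{theorem}

The sets in (iii) have long been studied in connection with two-weight codes and strongly regular graphs \cite{CK}. Every construction of such a set is now a construction of a geproci set.

\begin{corollary}[The Terao type question]\label{terao}
If two subsets of $\PP^n(\FF_q)$ with at least $q^{n-1}$ points have isomorphic matroids and one of them is geproci, then so is the other.
\end{corollary}

Some lower bound on the cardinality is needed here (Remark \ref{small}). None is needed in our second theorem.

\begin{theorem}[Congruent sets]\label{hilb}
Let $Z,Z'\subseteq\PP^n(\FF_q)$ satisfy $|Z|=|Z'|$ and $|Z\cap H|\equiv|Z'\cap H|\pmod{q^{n-2}}$ for every rational hyperplane $H$. Then their general projections have the same Hilbert function.
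\end{theorem}

Grids, half grids and the sets of \cite{Conc} all have a line on which the number of points is one of the degrees $d_i$. The new examples can be very far from this. For instance, for every $q=2^e\geq 8$ the solutions of $x+y^2+z^4=0$ in $\FF_q^3$ form a nondegenerate $(q,q)$-geproci set with no five collinear points.

Our results fall short of a full solution to Polizzi's problem. They say nothing about the classification over $\mathbb C$, and for sets of fewer than $q^{n-1}$ rational points we obtain examples and Theorem \ref{hilb}, but no characterization.

\subsection{Summary}
In Section \ref{prelim} we choose coordinates in which every general projection of $\PP^n(\FF_q)$ lies on one fixed monomial curve. For $n=3$ this is the curve of degree $q+1$ used in \cite{Kett}. A set $Z$ is then encoded by a polynomial in one variable, a relative of the polynomials used in finite geometry by R\'edei \cite{Redei} and by Ball, Blokhuis and Mazzocca \cite{BBM}. Section \ref{div} contains the key step: $Z$ is $q^{n-2}$-divisible exactly when the exponents of this polynomial lie in the semigroup of the curve. We prove Theorem \ref{main} in Sections \ref{three} and \ref{higher}. Section \ref{examples} gives examples and Section \ref{future} some open problems.

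\section{Preliminaries}\label{prelim}

Throughout we write $r=n-1$. For each rational point we fix a coordinate vector in $\FF_q^{n+1}$ and denote it by the same letter.

\subsection{General projections in Moore coordinates}
For a vector or linear form $v$, let $v^{(j)}$ be obtained by raising its coefficients to the power $q^j$. By Moore's determinant criterion, $v^{(0)},\dots,v^{(n)}$ are linearly independent over $K$ if and only if the $n+1$ coefficients of $v$ are linearly independent over $\FF_q$ \cite[Chapter 1]{Goss}. For a linear form $s$ with this property,
\[
\pi_s=(s^{(0)}:\dots:s^{(r)})\colon\PP^n\dashrightarrow\PP^r
\]
is the projection from a point $P(s)$. On rational points it is given by
\begin{equation}\label{proj}
\pi_s(z)=\bigl(s(z),\,s(z)^q,\,\dots,\,s(z)^{q^r}\bigr).
\end{equation}

\begin{lemma}
The map $s\mapsto P(s)$ is dominant. Thus a general projection is, up to a choice of coordinates on the target, $\pi_s$ for a general $s$.
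\end{lemma}

\begin{proof}
Let $P$ have $\FF_q$-independent coordinates, so that $P,P^{(-1)},\dots,P^{(-n)}$ is a basis. Choose $s\ne0$ vanishing on the first $n$ of these vectors. Then $s^{(j)}(P^{(-i)})=s(P^{(-i-j)})^{q^j}$ is zero for $i+j<n$ and nonzero for $i+j=n$. Hence $s^{(0)},\dots,s^{(n)}$ are independent and $P=P(s)$.
\end{proof}

From now on $s$ is general unless stated otherwise, and $\overline Z=\pi_s(Z)$.

\subsection{A monomial curve}
Put
\[
\sigma_0=0,\qquad \sigma_i=q^{r-1}+\dots+q^{r-i}\quad(1\le i\le r),\qquad \theta=\sigma_r=\frac{q^r-1}{q-1}.
\]
These numbers satisfy
\begin{equation}\label{sigma}
q\sigma_i=\sigma_{i-1}+q^r\qquad(1\le i\le r).
\end{equation}
Let $\Gamma$ be the additive monoid generated by $\sigma_1,\dots,\sigma_r$. Its least positive element is $\sigma_1=q^{n-2}$. Let $R\subset K[[T]]$ be the ring of power series all of whose exponents lie in $\Gamma$. Elements of $R$ with nonzero constant term are units of $R$.

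Let $C\subset\PP^r$ be the irreducible curve parametrized by $x_j=T^{\sigma_{r-j}}$, $0\le j\le r$. For a form $F$ we denote its restriction to $C$ by
\[
F^\flat(T)=F(T^{\sigma_r},\dots,T^{\sigma_1},1).
\]
When $n=3$ we have $\Gamma=\langle q,q+1\rangle$, and $C$ is defined by the irreducible form $\Phi=x_1^{q+1}-x_0^qx_2$.

\begin{lemma}[Forms on $C$]\label{forms}\leavevmode
\begin{enumerate}
\item[(a)] As $F$ runs over the forms of degree $m$, $F^\flat$ runs over all polynomials in $R$ of degree at most $m\theta$.
\item[(b)] For $m\le q$, the map $F\mapsto F^\flat$ is injective on forms of degree $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $F^\flat$ is such a polynomial. Conversely, let $\gamma\in\Gamma$ with $\gamma\le m\theta$. Among the monomials $M=x_0^{a_0}\cdots x_r^{a_r}$ with $M^\flat=T^\gamma$ take those of least degree $k$, and among these take the one with $(a_r,\dots,a_0)$ lexicographically largest. Since $x_r^\flat=1$, we have $a_r=0$. By \eqref{sigma},
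\[
(x_ix_j^q)^\flat=(x_{i-1}^qx_{j+1})^\flat\qquad(1\le i\le j<r),
\]
so no such $x_ix_j^q$ divides $M$. Hence $a_j\le q$ for $1\le j<r$, and $a_j=q$ forces $a_1=\dots=a_{j-1}=0$.

With $\theta_j=(q^j-1)/(q-1)$, induction on $j$ now gives $\sum_{i\le j}a_i\theta_i\le q\theta_j=\theta_{j+1}-1$ for $j<r$. Therefore $\gamma=k\theta-\sum a_i\theta_i>(k-1)\theta$. So $k\le m$, and $T^\gamma=(x_r^{m-k}M)^\flat$.

(b) For $M$ of degree $m$, the exponent of $M^\flat$ determines $\sum a_jq^j$. This number determines $M$, since either the $a_j$ are its digits in base $q$, with sum $m$, or $M=x_j^q$ and the digit sum is $1\neq m$.
\end{proof}

By \eqref{proj}, a rational point $z$ projects to the point of $C$ with parameter $T=s(z)^{1-q}$. These parameters are distinct and nonzero, because $s$ is injective on $\FF_q^{n+1}$. For $Z\subseteq\PP^n(\FF_q)$ define
\[
c_Z(T)=\prod_{z\in Z}\bigl(1-s(z)^{q-1}T\bigr).
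\]
A form $F$ vanishes on $\overline Z$ if and only if $c_Z$ divides $F^\flat$. By Lemma \ref{forms}, the map $F\mapsto F^\flat/c_Z$ therefore sends $[I(\overline Z)]_m$ onto
\begin{equation}\label{G}
\mathcal G_m(Z)=\{g\in K[T]:\ \deg g\le m\theta-|Z|,\ \ gc_Z\in R\},
\end{equation}
and it is bijective if $m\le q$. Since $c_Z(0)=1$, the order at $T=0$ of any nonzero element of $\mathcal G_m(Z)$ lies in $\Gamma$.

\subsection{The Cayley--Bacharach property}\label{CB}
Let $Y\subset\PP^r$ be a reduced complete intersection of type $(d_1,\dots,d_r)$, with fixed coordinate vectors for its points. Let $A_i\subseteq K^Y$ be the space of functions given by forms of degree $i$, and put $e=\sum d_i-r-1$. Then $\dim A_i+\dim A_{e-i}=|Y|$ for all $i$. Moreover, the hyperplane $A_e$ has an equation $\sum_y\lambda_y\varphi(y)=0$ in which every $\lambda_y$ is nonzero \cite{DGO}. Consequently $A_i$ and $A_{e-i}$ are orthogonal complements for the pairing $\sum_y\lambda_y\varphi(y)\psi(y)$.

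\section{Divisibility and general projections}\label{div}

We need to allow multiplicities. For a function $\mu\colon\PP^n(\FF_q)\to\ZZ$ put
\[
|\mu|=\sum_z\mu(z),\qquad w_\mu(H)=\sum_{z\notin H}\mu(z),\qquad c_\mu(T)=\prod_z\bigl(1-s(z)^{q-1}T\bigr)^{\mu(z)}.
\]
We identify sets with their indicator functions, and define divisibility of $\mu$ as for sets. The coefficients of the power series $c_\mu$ are polynomials in $s$. So a coefficient which vanishes for general $s$ vanishes for every $s$. If $s$ is a rational equation of a hyperplane $H$, then
\begin{equation}\label{special}
c_\mu(T)=(1-T)^{w_\mu(H)}.
\end{equation}

\begin{theorem}[Divisibility criterion]\label{key}
The function $\mu$ is $q^{n-2}$-divisible if and only if $c_\mu\in R$ for general $s$.
\end{theorem}

\begin{proof}
Suppose $c_\mu\in R$. By \eqref{special}, $(1-T)^w\in R$ for each weight $w=w_\mu(H)$. If $w=p^vw'$ with $p\nmid w'$, the first nonconstant term of this series is $-w'T^{p^v}$. Hence $p^v\ge\sigma_1=q^{n-2}$, and $q^{n-2}$ divides $w$.

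Conversely, suppose $w_\mu(H)=q^{n-2}k_H$ with $k_H\in\ZZ$ for all $H$.

\medskip\noindent\textbf{Step 1.} \emph{Expressing $q\mu$ through hyperplanes.}
Given distinct rational points $y$ and $z$, exactly $q^{n-1}$ rational hyperplanes contain $z$ and miss $y$. Thus $\sum_{H\ni z}w_\mu(H)=q^{n-1}(|\mu|-\mu(z))$, that is,
\[
q\mu(z)=q|\mu|-\sum_{H\ni z}k_H .
\]
Writing $c_U$ for the polynomial of the set of rational points of a subspace $U$, we get
\begin{equation}\label{power}
c_\mu^{\,q}=c_{\PP^n}^{\,q|\mu|}\prod_Hc_H^{-k_H}.
\end{equation}

\noindent\textbf{Step 2.} \emph{The exponents of $c_U$.}
Let $U$ correspond to a subspace $\widehat U\subseteq\FF_q^{n+1}$ of dimension $d$. Then
\[
X^{q^d}c_U(X^{1-q})=\prod_{v\in\widehat U}\bigl(X-s(v)\bigr).
\]
The roots of this polynomial form an $\FF_q$-subspace of $K$, so it involves only the powers $X^{q^j}$ \cite[Chapter 1]{Goss}. The exponents of $c_U$ are therefore among the numbers $(q^d-q^j)/(q-1)$, $0\le j\le d$.

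For a hyperplane these numbers are $0,q\sigma_1,\dots,q\sigma_r$ and $\eta=q\theta+1$. For $U=\PP^n$ the nonzero ones are obtained from this list by adding $q^n=q^2\sigma_1$. By \eqref{power}, all exponents of $c_\mu^{\,q}$ lie in the monoid generated by $q\Gamma$ and $\eta$.

\medskip\noindent\textbf{Step 3.} \emph{Taking the $q$-th root.}
If $T^m$ occurs in $c_\mu$, then $T^{qm}$ occurs in $c_\mu^{\,q}$. So $qm=q\gamma+l\eta$ with $\gamma\in\Gamma$ and $l\ge0$. As $\eta\equiv1\pmod q$, we have $q\mid l$. Finally $\eta=\sigma_r+q\sigma_1\in\Gamma$, so $m=\gamma+(l/q)\eta\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilb}]
The difference of the indicator functions of $Z$ and $Z'$ is $q^{n-2}$-divisible, so $c_Z/c_{Z'}$ is a unit of $R$. Hence $\mathcal G_m(Z)=\mathcal G_m(Z')$ for all $m$. By \eqref{G}, $\dim[I(\overline Z)]_m=\dim[I(C)]_m+\dim\mathcal G_m(Z)$, and likewise for $Z'$.
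\end{proof}

The criterion gives two ways of producing complete intersections.

\begin{proposition}\label{tight}
A $q$-divisible set $Z\subseteq\PP^3(\FF_q)$ of $m(q+1)$ points, $m\geq 1$, is geproci of type $(m,q+1)$.
\end{proposition}

\begin{proof}
By Theorem \ref{key} and Lemma \ref{forms}(a), $c_Z=G^\flat$ for a form $G$ of degree $m$. The forms $G$ and $\Phi$ are coprime and vanish at the $m(q+1)$ points of $\overline Z$. Now apply B\'ezout's Theorem.
\end{proof}

\begin{proposition}\label{equal}
A $q^{n-2}$-divisible set $Z\subseteq\PP^n(\FF_q)$ of $q^{n-1}$ points is geproci of type $(q,\dots,q)$.
\end{proposition}

\begin{proof}
The polynomial $c_Z$ lies in $R$ and has degree $q^r=(q-1)\theta+1$. By Lemma \ref{forms}(a) we can write $c_Z=E^\flat-\alpha T^{q^r}$, with $\alpha\ne0$ and $E$ a form of degree $q-1$. Note that $E(0,\dots,0,1)=c_Z(0)=1$. Put
\[
F_j=x_jE-\alpha x_{j-1}^q\qquad(1\le j\le r).
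\]
By \eqref{sigma}, $F_j^\flat=T^{\sigma_{r-j}}c_Z$, so the $F_j$ vanish on $\overline Z$.

Let $x\neq 0$ be any common zero of the $F_j$. If $E(x)=0$, then $x_0=\dots=x_{r-1}=0$, contrary to $E(0,\dots,0,1)=1$. So we may scale $x$ to have $E(x)=\alpha$. Then $x_j=x_{j-1}^q$ for all $j$, so $x_0\neq 0$ and $x$ is the point of $C$ with parameter $x_0^{1-q}$. Since $F_r^\flat=c_Z$, this point is in $\overline Z$. Thus $r$ forms of degree $q$ have exactly the $q^r$ points of $\overline Z$ as common zeros, and the intersection is reduced by B\'ezout's Theorem.
\end{proof}

\section{Classification in $\PP^3$}\label{three}

In this section $n=3$.

\begin{lemma}\label{bigb}
Let $Z\subseteq\PP^3(\FF_q)$ be geproci of type $(a,b)$ with $a\le b$ and $b>q$. Then $q+1\in\{a,b\}$ and $Z$ is $q$-divisible.
\end{lemma}

\begin{proof}
Let $I(\overline Z)=(F,G)$ with $\deg F=a$ and $\deg G=b$, and write $\Phi=AF+BG$. If $B=0$, then $F$ is proportional to the irreducible form $\Phi$. If $B\ne0$, then $B$ is a constant and we may replace $G$ by $\Phi$. In both cases $I(\overline Z)=(\Phi,G')$, where $G'$ has some degree $m$ and $|Z|=m(q+1)$. The nonzero polynomial $(G')^\flat$ is divisible by $c_Z$ and has degree at most $|Z|$. Hence $c_Z\in R$, and Theorem \ref{key} applies.
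\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Lemma \ref{bigb} and Proposition \ref{tight} show that (i) and (ii) are equivalent, and (iii) obviously implies (ii).

Assume (ii) and write $|Z\cap H|=m+q\nu_H$ with $\nu_H\in\ZZ$. There are $(q+1)(q^2+1)$ rational planes, $q^2+q+1$ through a point, and $q+1$ through two points. Counting incidences gives
\[
\sum_H|Z\cap H|=|Z|(q^2+q+1),\qquad \sum_{H\ni z}|Z\cap H|=q^2+|Z|(q+1)\quad(z\in Z).
\]
Hence $\sum_H\nu_H=|Z|$, and $\sum_{H\ni z}\nu_H=m+q$ for $z\in Z$. Summing the last equation over $Z$, we find $\sum_H\nu_H(m+q\nu_H)=|Z|(m+q)$. Thus $\sum_H\nu_H^2=|Z|=\sum_H\nu_H$, and every $\nu_H$ is $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Since $|Z|=q^2$, the congruence in the statement reads
\begin{equation}\label{zeroone}
w_Z(H)\equiv0\text{ or }1\pmod q\quad\text{for all }H.
\end{equation}

\noindent\textbf{Step 1.} \emph{A geproci set $Z$ has type $(q,q)$ and satisfies \eqref{zeroone}.}
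The type is $(q,q)$ by Lemma \ref{bigb}, since $q+1\nmid q^2$. So $\mathcal G_q(Z)$ is a two-dimensional space of polynomials of degree at most $q$, whose orders lie in $\Gamma\cap[0,q]=\{0,q\}$. It must contain $T^q$. By \eqref{special}, $T^q(1-T)^w\in R$ for each weight $w$. If $w_0\in[0,q-1]$ is the residue of $w$, then $T^{q+w_0}$ occurs in this polynomial. Hence $q+w_0\in\Gamma$, which gives $w_0\le1$.

\medskip\noindent\textbf{Step 2.} \emph{If \eqref{zeroone} holds, then either $Z$ is $q$-divisible, or $1_Z-1_{\{z_0\}}$ is $q$-divisible for some rational point $z_0$.}
For a rational line $L$ we have $\sum_{H\supset L}w_Z(H)=q|Z\setminus L|$. So the number of planes through $L$ with $w_Z(H)\equiv 0$ is $1$ or $q+1$. Therefore the planes with $w_Z(H)\equiv0$ form a linear subspace of the dual space which meets every line. Either they are all the rational planes, or they are the rational planes through one point $z_0$. This proves the claim.

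\medskip
It remains to show, in each of the three resulting cases, that $Z$ is geproci exactly when it misses a rational plane.

\medskip\noindent\textbf{Case 1.} \emph{$Z$ is $q$-divisible.}
Then $Z$ is geproci by Proposition \ref{equal}. The rational planes through a rational point outside $Z$ contain on average $q^2(q+1)/(q^2+q+1)<q$ points of $Z$. Each contains a multiple of $q$ points, so one of them misses $Z$.

\medskip\noindent\textbf{Case 2.} \emph{$z_0\notin Z$.}
The same average shows that a plane through $z_0$ misses $Z$. Put $u=s(z_0)^{q-1}$. By Theorem \ref{key}, $c_Z=(1-uT)\rho$ with $\rho\in R$. Hence the polynomials
\[
T^qc_Z=(T^q-uT^{q+1})\rho\qquad\text{and}\qquad(1-uT)^{q-1}c_Z=(1-u^qT^q)\rho
\]
lie in $R$. By Lemma \ref{forms}(a) they equal $F^\flat$ and $G^\flat$ for forms $F,G\in[I(\overline Z)]_q$. The form
\[
\Psi=(x_2-u^qx_1)F-(x_1-ux_0)G
\]
satisfies $\Psi^\flat=0$. If $\Psi=0$, then $x_1-ux_0$ divides $F$, so $c_Z(1/u)=0$ and $z_0\in Z$, a contradiction. So $\Psi$ is a nonzero scalar multiple of the irreducible form $\Phi$. Thus $F$ and $G$ are coprime, and $Z$ is geproci by B\'ezout's Theorem.

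\medskip\noindent\textbf{Case 3.} \emph{$z_0\in Z$.}
Now $Z\setminus\{z_0\}$ is $q$-divisible and has $q^2-1$ points, so it meets every rational plane. By Proposition \ref{tight} its projection lies on a curve of degree $q-1$. Adding lines through $\pi_s(z_0)$, we obtain two independent elements of $[I(\overline Z)]_q$ with a common factor. So $Z$ is not geproci of type $(q,q)$, and by Step 1 it is not geproci.
\end{proof}

\begin{remark}
Case 2 does occur: it includes the $(q,q)$-grids on a hyperbolic quadric over $\FF_q$, for $q\geq 3$.
\end{remark}

\section{Classification in higher dimension}\label{higher}

\begin{proof}[Proof of Theorem \ref{main}(c)]
One direction is Proposition \ref{equal}. For the other, let $r\ge3$, let $|Z|\ge q^r$, and let $\overline Z$ be a complete intersection of degrees $d_1\le\dots\le d_r$. Since $(q-1)\theta<|Z|$, we have $\mathcal G_{q-1}(Z)=0$. Hence $d_1\ge q$. It follows that
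\begin{equation}\label{ineq}
d_1+\dots+d_{r-1}\ge q+r,
\end{equation}
unless $r=3$ and $q=d_1=d_2=2$.

We use the notation of Section \ref{CB} for $Y=\overline Z$, with the coordinate vectors \eqref{proj}. Thus $x_j=x_{j-1}^q$ as functions on $Y$.

\medskip\noindent\textbf{Case 1.} \emph{Inequality \eqref{ineq} holds.}
It says that $k=e-q+1$ is at least $d_r$. The point $o=(1:0:\dots:0)$ is not in $Y$, so some element of $[I(Y)]_k$ does not vanish at $o$. Hence each function $\psi\in A_k$ is given by a form which does vanish at $o$, that is, by a form $\sum_{j\ge1}x_j\psi_j$. The same function is given by $\sum_{j\ge1}x_{j-1}^q\psi_j$, which has degree $e$. Therefore $\sum_y\lambda_y\psi(y)=0$.

This shows that the constant function $1$ is orthogonal to $A_k$, so it lies in $A_{q-1}$. Let $E$ be a form of degree $q-1$ giving this function. Then $x_rE-x_{r-1}^q$ vanishes on $Y$, so $c_Z$ divides
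\[
E^\flat-T^{q^r}\in R.
\]
As $\deg E^\flat\le(q-1)\theta=q^r-1$, this polynomial has degree exactly $q^r$. Hence $|Z|=q^r$ and $c_Z\in R$. By Theorem \ref{key}, $Z$ is $q^{n-2}$-divisible.

\medskip\noindent\textbf{Case 2.} \emph{$n=4$ and $q=d_1=d_2=2$.}
Here $\Gamma=\langle4,6,7\rangle$ and $|Z|=4d_3$. The space $\mathcal G_2(Z)$ has dimension at least $2$ and consists of polynomials of degree at most $14-|Z|$ with orders in $\Gamma$. So $14-|Z|\ge4$, which gives $|Z|=8$ and $d_3=2$. Then $\dim\mathcal G_2(Z)=3$, the orders are $0,4,6$, and $T^6\in\mathcal G_2(Z)$. Since $9\notin\Gamma$, the third elementary symmetric function of the eight numbers $s(z)$ vanishes.

We claim that the first one vanishes too. No three points of $Z$ are collinear, because $Y$ is cut out by quadrics. The eight vectors of $Z$ in $\FF_2^5$ satisfy at least three independent linear relations. The seven nonzero combinations of three such relations have at most $32$ terms in total. So one of them has at most four terms, and hence exactly four.

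The four points involved are coplanar. Take a nonzero linear form $L$ vanishing on their images. It does not vanish on all of $Y$. Since $e=2$, we have $\sum_y\lambda_yL(y)y=0$, so the images of the other four points are dependent. The projection is general, so those four points are themselves dependent, and their sum is zero. Thus $\sum_{z\in Z}z=0$, proving the claim.

Newton's identities now give $\sum_zs(z)^3=0$ identically in $s$. Taking the coefficients of $s_i^2s_j$, we get $\sum_zz_iz_j=0$ for all $i,j$. So the binary code of $Z$, which has length $8$, is self-orthogonal. Its dimension is at least $4$, since $Y$ spans $\PP^3$. It is therefore self-dual of dimension $4$, and so contains the all-ones word. This means that $Z$ spans a rational $\PP^3$ and misses a rational plane in it. Having eight points, $Z$ is the whole complement of that plane. Its weights are $0$, $4$ and $8$, as required.
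\end{proof}

\begin{proof}[Proof of Corollary \ref{terao}]
The conditions in Theorem \ref{main} depend only on $|Z|$ and the multiset of numbers $|Z\cap H|$. That this multiset is determined by the matroid is due to Greene \cite{Greene}. Indeed, a flat $A$ of rank $k$ lies in $(q^{n+1-k}-1)/(q-1)$ rational hyperplanes, and M\"obius inversion on the lattice of flats gives the number of those with $Z\cap H=A$.
\end{proof}

\begin{remark}\label{small}
The corollary is false without a condition on $|Z|$. Let $N\ge3$ be a power of $p$. Take $N$ points on each of three noncoplanar lines through a point $O\in\PP^3$, avoiding $O$. All such sets have the same matroid, and the only possible type is $(3,N)$. By \cite[Proposition 5.1]{Conc}, the set is $(3,N)$-geproci if and only if, on each line, the affine coordinates of the $N$ points (with $O$ at infinity) add up to zero. Both possibilities occur over a large enough $\FF_q$.
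\end{remark}

\section{New geproci sets}\label{examples}

\subsection{Examples in $\PP^3$}
The $q$-divisible sets whose cardinality is a multiple of $q+1$ include the rational lines and the whole space. They are closed under complements and disjoint unions. So Proposition \ref{tight} recovers the examples of \cite{Kett} described in the introduction. It gives many others.

\begin{example}[Hermitian surfaces]
Let $q=t^2$. The surface $\sum X_i^{t+1}=0$ has $(t^3+1)(q+1)$ rational points, and each rational plane contains $t^3+1$ or $t^3+1+q$ of them. So these points form a geproci set of type $(q+1,t^3+1)$. The remaining rational points form a geproci set of type $(q+1,t^4-t^3)$. Every rational line meets the Hermitian surface in a rational point, so the second set has at most $q$ points on a line. It is therefore neither a grid nor a half grid.
\end{example}

\begin{example}[The groups $\mathrm{PSL}_2(q)$]
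Let $q$ be odd, identify $\PP^3$ with the space of $2\times2$ matrices, and let $Z=\mathrm{PSL}_2(q)$. The matrices of determinant $1$ in a hyperplane of $\FF_q^4$ are the solutions of one quadratic equation in three variables. Their number is a multiple of $q$ \cite{Ax}, and each point of $Z$ is represented by two such matrices. Since $|Z|=q(q^2-1)/2$, the set $Z$ is geproci of type $(q+1,q(q-1)/2)$.
\end{example}

The smallest cases, $t=2$ for the complement in the first example and $q=3,5$ in the second, have types $(5,8)$, $(3,4)$ and $(6,10)$. These are the types of the complex Penrose, $D_4$ and $H_4$ configurations of \cite{Conf}.

\begin{example}[Maximum scattered linear sets]
Let $\FF_t\subset\FF_q$ be a proper subfield. Let $U\subset\FF_q^4$ be an $\FF_t$-subspace with $q^2$ elements which meets each one-dimensional $\FF_q$-subspace in at most $t$ vectors \cite{BL}; for instance, $U=\{(x,x^t,y,y^t)\}$. Its image $Z\subset\PP^3$ has $(q^2-1)/(t-1)$ points. A hyperplane of $\FF_q^4$ meets $U$ in a subgroup of index at most $q$, whose order is thus a multiple of $q$. So $Z$ is $q$-divisible, and it is geproci of type $\bigl(\frac{q-1}{t-1},q+1\bigr)$.
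\end{example}

\subsection{Additive groups}

\begin{corollary}
Every additive subgroup $W$ of index $q$ in $\FF_q^n\subset\PP^n$ is geproci of type $(q,\dots,q)$. In particular, for each $q\ge p^n$ the set
\[
\{x\in\FF_q^n:\ x_1+x_2^p+\dots+x_n^{p^{n-1}}=0\}
\]
is a nondegenerate geproci set of $q^{n-1}$ points with at most $p^{n-1}$ points on any line.
\end{corollary}

\begin{proof}
A rational hyperplane either misses $W$ or meets it in a coset of a subgroup of index at most $q$ in $W$. So $W$ is $q^{n-2}$-divisible, and Proposition \ref{equal} applies. The displayed equation restricts on each affine line to a nonconstant polynomial of degree at most $p^{n-1}$. In particular the set is not a rational affine hyperplane, so, having $q^{n-1}$ points, it is nondegenerate.
\end{proof}

\subsection{Smaller examples}
Equations of the shape used in Proposition \ref{equal} also allow the lifting construction of \cite{Conc} to be done in all dimensions at once. For $n=3$ the next result is contained in \cite[Proposition 5.1]{Conc}, and the proof uses the same interpolation idea.

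\begin{proposition}\label{cones}
Let $3\le a\le q$ and let $v_1,\dots,v_a\in K^3$ be vectors, no three of them dependent. For each $k$, let $B_k\subset K^{n-2}$ be a set of $q^{n-2}$ points which is the solution set of a system
\[
x_i^q=g_{ki}(x)\quad(1\le i\le n-2),\qquad\deg g_{ki}\le q-a+1.
\]
Then $Z=\{(v_k:x):\ 1\le k\le a,\ x\in B_k\}\subset\PP^n$ is a nondegenerate geproci set of type $(a,q,\dots,q)$.
\end{proposition}

\begin{proof}
Each $B_k$ is a reduced complete intersection of degrees $q>1$, so it spans $K^{n-2}$ affinely. Hence $Z$ is nondegenerate.

Let $P=(y^0:x^0)$ be general, and choose a linear form $\ell$ on $K^3$ with $\ell(y^0)=1$. Projection from $P$ is $(y:x)\mapsto(\bar y:x-\ell(y)x^0)$, where $\bar y\in K^3/Ky^0$. It replaces each $B_k$ by a translate. Since $x\mapsto x^q$ is additive, the translate is defined by a system of the same shape, say $x_i^q=g'_{ki}(x)$.

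The $\bar v_k$ give $a$ distinct points of $\PP^1$, so binary forms of any degree at least $a-1$ take arbitrary values at them. Interpolating each coefficient of $g'_{ki}$, we obtain forms $G_i(\bar y,x)$ of degree $q$ with $G_i(\bar v_k,x)=g'_{ki}(x)$ and $G_i(0,x)=0$. The forms $x_i^q-G_i$, together with the binary form of degree $a$ vanishing at the $\bar v_k$, have exactly the $aq^{n-2}$ projected points as common zeros.
\end{proof}

\begin{corollary}\leavevmode
\begin{enumerate}
\item[(a)] For odd $p$ there is a nondegenerate geproci set of $3p^{n-2}$ points in $\PP^n(\FF_p)$.
\item[(b)] For every $p$ and every $n\ge4$ there is a nondegenerate geproci set in $\PP^n_K$ with no three collinear points.
\end{enumerate}
\end{corollary}

For comparison, the basic family of \cite{Conc} has $3p^{(n-1)(n-2)/2}$ points.

\begin{proof}
For (a), apply Proposition \ref{cones} with $a=3$, $q=p$ and $g_{ki}=x_i$.

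For (b), take $a=3$, $q\ge4$, and general $g_{ki}$ of degree at most $2$. The systems have distinct solutions, since this is an open condition and holds for $g_{ki}=x_i$. Three collinear points of $Z$ would have to come from a single $B_k$. Containing three given points imposes $3(n-2)$ independent conditions on the system, whereas collinear triples in $K^{n-2}$ form a family of dimension $2(n-2)+1<3(n-2)$. So a general $B_k$ contains no such triple.
\end{proof}

\section{Future work}\label{future}

\begin{problem}
How far can the bound $q^{n-1}$ in Corollary \ref{terao} be lowered? In $\PP^3$, the natural next range consists of the types $(a,b)$ with $a+b>q+1$, for which the expression $\Phi=AF+BG$ is still unique.
\end{problem}

\begin{problem}
In characteristic $p$, must the cardinality of a nondegenerate geproci set in $\PP^n$, $n\ge4$, be a multiple of $p$?
\end{problem}

\begin{problem}
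In positive characteristic, is there a nondegenerate geproci set in $\PP^3$ with more than four points, no three of them collinear?
\end{problem}

\end{document}
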